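\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[mathscr]{euscript}

\newcommand{\M}{\mathscr M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Circle}{\mathbb S^1}
\newcommand{\0}{\mathtt{0}}
\newcommand{\1}{\mathtt{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ovl}[1]{\overline{#1}}
\newcommand{\ch}[2]{\langle #1,#2\rangle}
\newcommand{\lineclear}{\rule{0pt}{2pt}\newline}
\renewcommand{\theta}{\vartheta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of Continuity of Core Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

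\begin{document}

\begin{abstract}
The core entropy of a quadratic polynomial depends continuously on the external angle, and on the parameter in the Mandelbrot set. This is known from work of Dudko and Schleicher and, independently, of Tiozzo.

We give a short and elementary proof. It rests on one counting estimate: an explicit number, computed from the first $n$ entries of the kneading sequence, approximates the entropy with an error of at most $4\log(n+1)/\sqrt n$, whatever the angle. This also yields a modulus of continuity that is valid on the entire circle.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

The topological entropy of a piecewise monotone interval map is the exponential rate at which iteration folds the interval into monotone pieces \cite{MS}. For real quadratic polynomials, Milnor and Thurston \cite{MT} showed that this rate varies continuously with the parameter.

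For a complex polynomial with finite critical orbits, the role of the interval is played by the Hubbard tree. William Thurston called the entropy on this tree the \emph{core entropy} and asked whether it extends continuously to other parameters. Dudko and Schleicher \cite{DS} found a definition that needs no tree: they count precritical leaves in an invariant lamination. We recall it in Section~\ref{Sec:Definitions}. It gives rise to
\begin{itemize}
\item a function $h$ on the circle $\Circle=\R/\Z$ of external angles, and
\item a function $\tilde h$ on the Mandelbrot set $\M$.
\end{itemize}
The purpose of this note is a new proof of their main theorem.

\begin{theorem}[Continuity of Core Entropy]
\label{Thm:Main}\lineclear
The functions $h\colon\Circle\to[0,\log2]$ and $\tilde h\colon\M\to[0,\log 2]$ are continuous.
\end{theorem}

The proof is quantitative. Throughout, we write
\[
\eps_n:=\frac{4\log(n+1)}{\sqrt n}\;.
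\]

\begin{theorem}[Modulus of Continuity]
\label{Thm:Modulus}\lineclear
If $n\ge1$ and $|\theta-\phi|\le4^{-n}$, then $|h(\theta)-h(\phi)|\le2\eps_n$.
\end{theorem}

There are two earlier lines of proof. The one in \cite{DS} works inside $\M$. It uses surgery on Hubbard trees to locate the maxima of $h$, relies on continuity along veins \cite{Jung}, and has separate arguments for hyperbolic components, irrational endpoints and renormalizable parameters. Tiozzo \cite{Tiozzo} turns Thurston's algorithm for computing core entropy (see \cite{GaoAlg,Jung}) into an infinite graph. He shows that the spectral determinant of this graph is holomorphic in the unit disk, follows its smallest zero by Rouch\'e's theorem, and treats rational angles by means of weak covers of graphs.

These graphs have since been used for polynomials of higher degree, by Gao and Tiozzo \cite{GT} and recently by Gao \cite{GaoBiacc}. At angles of positive entropy, there are local estimates much finer than Theorem~\ref{Thm:Modulus}: see Ha{\ss}ler and Schleicher \cite{HS}, and Kewarth \cite{Kewarth}, who determines the H\"older exponent by relating Tiozzo's determinant to a first return matrix. We do not know of an earlier explicit modulus for the whole circle.

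Our argument is closest to Tiozzo's. We use a version of his graph, and his observation that a set of disjoint cycles of total length $n$ contains only $O(\sqrt n)$ backward arrows; he needs this for the convergence of the determinant. Our contribution is to apply the same count to an arbitrary path from which the loops have been erased. This bounds the number of paths of each \emph{finite} length in terms of the entropy, uniformly in the angle, and so no determinant is needed. The underlying principle, that entropy is bounded above by submultiplicativity and below by loops, is classical for interval maps \cite{MS,Hofbauer}.

We use no result about core entropy from any of these papers. Besides the basic properties of invariant laminations, the only input is that periodic parameter rays land in pairs, and this is needed only for $\tilde h$. The description of the maxima of $h$ in \cite{DS} plays no role here, and we do not reprove it.

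Section~\ref{Sec:Definitions} contains the definitions. The counting estimate is proved in Section~\ref{Sec:Counting}. In Section~\ref{Sec:Leaves} we check that the paths in our graph and the precritical leaves of \cite{DS} have the same growth exponent. Both theorems are deduced in Section~\ref{Sec:Continuity}.

\section{Definitions}
\label{Sec:Definitions}

The \emph{growth exponent} of a sequence $A(n)\ge0$ is
\[
\limsup_n\frac1n\log\max(1,A(n))\;.
\]
It does not change if we shift the index, pass to partial sums, or add or multiply by a positive polynomial in $n$.

\emph{Laminations.}
We view $\Circle$ as the boundary of the unit disk and write $\ch xy$ for the chord with endpoints $x$ and $y$, which is a point if $x=y$. Its \emph{length} is the distance of $x$ and $y$ in $\R/\Z$, its \emph{image} is $\ch{2x}{2y}$, and its \emph{negative} is $\ch{x+1/2}{y+1/2}$. Two chords \emph{cross} if they have four different endpoints that alternate on the circle.

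We recall what we need about invariant quadratic laminations \cite{Thurston}. Such a lamination is a closed, non-empty set of non-degenerate chords, called \emph{leaves}, no two of which cross. The negative of a leaf is a leaf, the image of a leaf is a leaf or a point, and every leaf is the image of two disjoint leaves. The longest leaves are the \emph{majors}. They have length at least $1/3$, and they are negatives of each other (they coincide if they are diameters). Their common image is the \emph{minor}. The closures of the complementary components of the leaves are the \emph{gaps}. The \emph{$\alpha$ gap} is the gap that is mapped onto itself, or else the leaf $\ch{1/3}{2/3}$.

For $\theta\ne0$, let $L_\theta$ be an invariant quadratic lamination whose minor $m=\ch\theta{\theta'}$ has $\theta$ as an endpoint. As usual, the minor of a periodic angle is understood to be non-degenerate; for other angles we allow $\theta'=\theta$. Fix one of the two majors and call it $M$. It will turn out that the entropy depends neither on this choice nor on the choice of $L_\theta$.

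\begin{definition}[Entropy of an Angle \cite{DS}]\lineclear
A leaf of $L_\theta$ is \emph{precritical of generation $n\ge1$} if its $(n-1)$-st image is $M$. Let $N_\theta(n)$ be the number of these leaves that have the $\alpha$ gap on one side and its negative on the other. Then $h(\theta)$ is the growth exponent of $N_\theta(n)$. We set $h(0):=0$.
\end{definition}

\emph{Parameters.}
Let $R(\theta)$ be the parameter ray of $\M$ at angle $\theta$. For each $k\ge2$, the rays whose angles have exact period $k$ under doubling land in pairs, and different pairs, of equal or different periods, land at different points \cite{DH,Milnor}. Two such rays together with their landing point form a \emph{periodic ray pair}; this is a curve that cuts $\C$ into two components.

\begin{definition}[Entropy of a Parameter]
\label{Def:Parameter}\lineclear
We call $\theta$ an \emph{angle of $c\in\M$} if no periodic ray pair has $c$ and $R(\theta)$ in different complementary components. We then set $\tilde h(c):=h(\theta)$.
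\end{definition}

In \cite{DS}, the value $\tilde h(c)$ is defined as $h(\theta)$, where $\theta$ lies on the leaf or gap that corresponds to $c$ in the pinched disk model of $\M$. For instance, $R(\theta)$ may accumulate at $c$, or land at the root of the hyperbolic component containing $c$. Any such $\theta$ is an angle of $c$ in our sense. We show in Section~\ref{Sec:Continuity} that all angles of $c$ have the same entropy. So $\tilde h$ is well defined, and it is the function of \cite{DS}.

\emph{Sequences.}
Let $\Sigma$ be the set of sequences $a=a_1a_2\dots$ with entries in $\{\0,\1\}$, and let $\sigma$ be the shift. The following graph records how an arc with endpoints $a$ and $b$ is mapped forward when the critical value has itinerary $\nu$. If the arc contains the critical point, it is cut in two, and both image arcs end at the critical value.

\begin{definition}[Graph of a Sequence]\lineclear
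For $\nu\in\Sigma$, the graph $\Gamma_\nu$ has as vertices all ordered pairs $(a,b)\in\Sigma^2$.
\begin{itemize}
\item If $a_1=b_1$, then one arrow starts at $(a,b)$: a \emph{forward} arrow to $(\sigma a,\sigma b)$.
\item If $a_1\ne b_1$, then two arrows start at $(a,b)$: a \emph{forward} arrow to $(\nu,\sigma b)$ and a \emph{backward} arrow to $(\nu,\sigma a)$.
\end{itemize}
Let $P_n(a,b)$ be the number of paths of $n$ arrows that start at $(a,b)$, and set
\[
W_\nu(n):=\max_{a,b}P_n(a,b)\;,\qquad H(\nu):=\lim_n\frac1n\log W_\nu(n)\;.
\]
\end{definition}

Clearly $1\le W_\nu(n)\le2^n$ and $W_\nu(n+k)\le W_\nu(n)W_\nu(k)$. By Fekete's lemma, the limit $H(\nu)\in[0,\log2]$ exists and equals the infimum. By induction, $P_n(a,b)$ is symmetric in $a$ and $b$ and depends only on the first $n$ entries of $a$, $b$ and $\nu$. Hence \emph{$W_\nu(n)$ depends only on the first $n$ entries of $\nu$.}

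\emph{Kneading sequences.}
Fix $\theta\in\R$, and let $D$ be the diameter with endpoints $\theta/2$ and $(\theta+1)/2$. An angle $x$ has two itineraries $i^+(x),i^-(x)\in\Sigma$. Their $k$-th entry is $\0$ if and only if $2^{k-1}x$ lies, modulo $1$, in
\[
\Bigl[\frac\theta2,\frac{\theta+1}2\Bigr)\quad\text{for $i^+$,}\qquad
\Bigl(\frac\theta2,\frac{\theta+1}2\Bigr]\quad\text{for $i^-$.}
\]
The two \emph{kneading sequences} of $\theta$ are $\nu^\pm(\theta):=i^\pm(\theta)$. Explicitly,
\begin{equation}
\label{Eq:Kneading}
\nu^+_k(\theta)=\bigl\lfloor(2^k-1)\theta\bigr\rfloor \bmod 2\;,\qquad
\nu^-_k(\theta)=\lim_{\phi\nearrow\theta}\nu^+_k(\phi)\;.
\end{equation}
Thus the $k$-th entry changes exactly at the points $j/(2^k-1)$ with $j\in\Z$.

\section{Counting Paths}
\label{Sec:Counting}

In this section $\nu\in\Sigma$ is arbitrary. The next proposition is the heart of the proof.

\begin{proposition}[Uniform Bound on the Number of Paths]
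\label{Prop:Uniform}\lineclear
For all $\nu\in\Sigma$ and $n\ge1$, we have
\[
e^{nH(\nu)}\le W_\nu(n)\le(n+1)^{4\sqrt n}\,e^{nH(\nu)}\;.
\]
\end{proposition}

\begin{proof}
Write $H=H(\nu)$. The first inequality holds because $H$ is the infimum of $\frac1n\log W_\nu(n)$.

For the second one, note first that there are at most $e^{lH}$ closed paths of length $l$ at any given vertex. Indeed, if there are $K$ of them, then concatenation gives $K^j\le W_\nu(jl)$ for all $j$.

Now consider a path of length $n$ with vertices $v_0,\dots,v_n$. We erase loops from it as follows. Set $t_0:=0$. Given $t_{i-1}$, let $s_i$ be the first time after $t_{i-1}$ at which the path arrives by a backward arrow, and let $t_i\ge s_i$ be the last time at which it visits the vertex $v_{s_i}$. We stop when no backward arrow is left. This produces $r\ge0$ pairs of times
\[
1\le s_1\le t_1<s_2\le t_2<\dots<s_r\le t_r\le n\;,
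\]
and the vertices $v_{s_1},\dots,v_{s_r}$ are all different.

We claim that $r\le2\sqrt n$. For $i\ge1$, the first coordinate of $v_{t_i}=v_{s_i}$ is $\nu$. Every arrow either shifts the first coordinate or resets it to $\nu$. So the backward arrow that arrives at time $s_{i+1}$ leads to
\[
v_{s_{i+1}}=(\nu,\sigma^{k_i}\nu)\qquad\text{with}\quad1\le k_i\le s_{i+1}-t_i\;.
\]
Thus $k_1,\dots,k_{r-1}$ are different positive integers with sum at most $n$. This gives $r(r-1)/2\le n$ and proves the claim.

By padding with zeros, we see that there are at most $(n+1)^{4\sqrt n}$ possible lists $(s_1,t_1,\dots,s_r,t_r)$. Fix such a list and the initial vertex $v_0$. Outside of the time intervals $[s_i,t_i]$, the path has no choice: it arrives by a backward arrow at the times $s_i$ and by a forward arrow at all other times. In particular, the vertices $v_{s_i}=v_{t_i}$ are determined. During $[s_i,t_i]$, it follows a closed path at $v_{s_i}$. So there are at most $\prod_ie^{(t_i-s_i)H}\le e^{nH}$ paths with these data.
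\end{proof}

\begin{corollary}[Continuity for Sequences]
\label{Cor:Sequences}\lineclear
If $\nu,\mu\in\Sigma$ agree in their first $n$ entries, then $|H(\nu)-H(\mu)|\le\eps_n$.
\end{corollary}

\begin{proof}
Let $w:=\frac1n\log W_\nu(n)=\frac1n\log W_\mu(n)$. Both $H(\nu)$ and $H(\mu)$ lie in $[w-\eps_n,w]$.
\end{proof}

To compare $H$ with $h$, we need to know that the maximum over all initial vertices can be replaced by a single one. The gluing in the proof below is familiar from symbolic models of Julia sets \cite{Penrose}, and the triangle inequality is also used in \cite{Kewarth}.

\begin{lemma}[One Vertex Suffices]
\label{Lem:OneVertex}\lineclear
Let $u\in\Sigma$ be a constant sequence, and let $u'$ differ from $u$ exactly in the first entry. Then $P_n(u,u')$ has growth exponent $H(\nu)$.
\end{lemma}

\begin{proof}
The functions $d_n:=P_n-1$ increase with $n$. They satisfy $d_0=0$ and
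\[
d_{n+1}(a,b)=\begin{cases}
d_n(\sigma a,\sigma b)&\text{if $a_1=b_1$,}\\
d_n(\sigma a,\nu)+1+d_n(\nu,\sigma b)&\text{if $a_1\ne b_1$.}
\end{cases}
\]
In other words, $(\Sigma,d_{n+1})$ consists of two copies of $(\Sigma,d_n)$, joined at their points $\nu$ by a bridge of length $1$. By induction, every $d_n$ satisfies the triangle inequality.

For $a\in\Sigma$, let $a^{(k)}:=a_1\dots a_ku$. Then $a^{(0)}=u$ and $d_n(a^{(n)},a)=0$. For $k<n$, the sequences $a^{(k)}$ and $a^{(k+1)}$ either coincide or are equal to $a_1\dots a_ku$ and $a_1\dots a_ku'$. So their distance is at most $d_{n-k}(u,u')\le d_n(u,u')$. Hence $d_n(u,a)\le n\,d_n(u,u')$ for all $a$, and therefore
\[
P_n(u,u')\le W_\nu(n)\le2n\,P_n(u,u')\qquad\text{for $n\ge1$.}\qedhere
\]
\end{proof}

\section{Chords and Precritical Leaves}
\label{Sec:Leaves}

In this section we fix $\theta$ and show that $h(\theta)=H(\nu^+(\theta))=H(\nu^-(\theta))$. All three numbers will be compared with the growth of chords under the rule of Thurston's algorithm. If a chord $\ch xy$ crosses $D$, we say that it is \emph{cut} and give it the two \emph{successors} $\ch\theta{2x}$ and $\ch\theta{2y}$. Otherwise its only successor is $\ch{2x}{2y}$. Let $Q_n(\gamma)$ be the number of descendants of a chord $\gamma$ at time $n$. Descendants are always counted with multiplicity.

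The first claim of the next lemma corresponds to \cite[Lemma~7.3]{Tiozzo}.

\begin{lemma}[Chords and Kneading Sequences]
\label{Lem:Chords}\lineclear
We have $H(\nu^+(\theta))=H(\nu^-(\theta))$. This number is the growth exponent of $Q_n(\ch x{x+1/2})$ whenever $i^+(x)$ or $i^-(x)$ is constant.
\end{lemma}

\begin{proof}
Fix a sign $\pm$, and modify the rule by cutting a chord whenever its endpoints lie in different half-open semicircles, as in the definition of $i^\pm$. The modified rule is that of the graph of $\nu^\pm(\theta)$, so under this rule $\gamma=\ch xy$ has $P_n(i^\pm(x),i^\pm(y))$ descendants at time $n$.

The two rules differ only for chords with an endpoint on $D$. For these, the modified rule at most adds the point $\ch\theta\theta$ as a second successor. A point is never cut under either rule, so
\[
Q_n(\gamma)\le P_n\bigl(i^\pm(x),i^\pm(y)\bigr)\le Q_0(\gamma)+\dots+Q_n(\gamma)\;.
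\]
If $i^\pm(x)$ is constant and $y=x+1/2$, then Lemma~\ref{Lem:OneVertex} shows that $Q_n(\gamma)$ has growth exponent $H(\nu^\pm(\theta))$. For $x=0$ this applies to both signs.
\end{proof}

Now suppose that $\theta\notin\Z$, and consider $L_\theta$ with its minor $m=\ch\theta{\theta'}$. Let $J$ be the shorter open arc between $\theta$ and $\theta'$ (empty if $\theta=\theta'$). The closed region between the two majors is the \emph{central strip}. It meets the circle in two arcs, which form the preimage of $J\cup\{\theta,\theta'\}$, and $D$ is one of its diagonals. The following facts are in the spirit of \cite{Thurston}; we include the proofs.

\begin{lemma}[Position of Leaves]
\label{Lem:Position}\leavevmode
\begin{enumerate}
\item[a)] No leaf crosses $D$.
\item[b)] The orbit of $\theta$ avoids $J$.
\item[c)] At most $n$ precritical leaves of generation $n$ end at any given point.
\item[d)] The $\alpha$ gap has a vertex $x$ for which $i^+(x)$ or $i^-(x)$ is constant.
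\end{enumerate}
\end{lemma}

\begin{proof}
a) Such a leaf would lie in the central strip and connect its two arcs, without being a major. So it would be longer than the majors.

b) Write $|\cdot|$ for length. A leaf of length $l\le|M|$ has an image of length $\min(2l,1-2l)$, and $|m|=1-2|M|$. So no iterated image of $m$ is shorter than $m$. But a leaf with an endpoint in $J$ is shorter than $m$, since it does not cross $m$.

c) This is clear for $n=1$. Doubling sends the precritical leaves of generation $n+1$ at $x$ to precritical leaves of generation $n$ at $2x$. Suppose that two of them, $\ch xy$ and $\ch x{y+1/2}$, have the same image. Neither crosses $D$, so $x$ or $y$ is an endpoint of $D$, and the image ends at $\theta$. For the same reason it ends at $\theta'$. If $\theta=\theta'$, then a precritical leaf ending at $\theta$ makes $\theta$ periodic, which we have excluded. So the image is $m$. Thus at most one pair of leaves is identified, and the claim follows by induction.

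d) The $\alpha$ gap lies in a closed half-disk bounded by $D$. Otherwise, by a), it would contain the center of the disk in its interior and hence equal its own negative. It would then contain both preimages of each of its vertices, so its vertices would be dense in $\Circle$, which is impossible.

The endpoints of $D$ have the same image, so one of them is not periodic, and any orbit visits this endpoint at most once. Hence the $\alpha$ gap has a vertex whose orbit misses it. This orbit stays in a half-open semicircle.
\end{proof}

For a chord $\gamma$, let $C_n(\gamma)$ be the number of precritical leaves of generation $n$ that cross $\gamma$.

\begin{lemma}[Recursion for Precritical Leaves]
\label{Lem:Recursion}\lineclear
For every chord $\gamma$ and every $n\ge1$, we have
\[
0\le C_{n+1}(\gamma)-\sum_{\gamma'}C_n(\gamma')\le4n\;,
\]
where the sum runs over the successors of $\gamma$.
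\end{lemma}

\begin{proof}
Write $\gamma=\ch xy$. For each precritical leaf $\ell$ of generation $n$, we compare the number of its preimage leaves that cross $\gamma$ with the number of successors of $\gamma$ that cross $\ell$. Recall that doubling maps each of the two open semicircles bounded by $D$ onto $\Circle\setminus\{\theta\}$, preserving the order.

Suppose first that $\ell$ does not end at $\theta$. By Lemma~\ref{Lem:Position}~a), it has exactly two preimage leaves, one on each side of $D$. If $\gamma$ is not cut, then only the preimage on the side of $\gamma$ can cross $\gamma$, and it does so if and only if $\ell$ crosses $\ch{2x}{2y}$. If $\gamma$ is cut, then the preimage on the side of $x$ crosses $\gamma$ if and only if $\ell$ crosses $\ch\theta{2x}$, and likewise for $y$. So the two numbers agree.

Now suppose that $\ell=\ch\theta z$. It has at most four preimage leaves. It can cross a successor of $\gamma$ only if $\gamma$ is not cut. If it does, then a preimage of $z$ lies strictly between $x$ and $y$ in their open semicircle, and a preimage leaf of $\ell$ that ends there crosses $\gamma$. So the first number exceeds the second by at least $0$ and at most $4$. By Lemma~\ref{Lem:Position}~c), there are at most $n$ such leaves $\ell$.
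\end{proof}

\begin{proposition}[Entropy of an Angle and of its Kneading Sequences]
\label{Prop:Identification}
For every $\theta\in\R$, we have $h(\theta)=H(\nu^+(\theta))=H(\nu^-(\theta))$.
\end{proposition}

\begin{proof}
If $\theta\in\Z$, then $\nu^+(\theta)$ is a constant sequence $u$. In Lemma~\ref{Lem:OneVertex} we then have $P_n(u,u')=2$ for all $n\ge1$, so all three numbers vanish.

Otherwise, choose $x_0$ as in Lemma~\ref{Lem:Position}~d), and set $\gamma:=\ch{x_0}{x_0+1/2}$ and $Q_n:=Q_n(\gamma)$. By Lemma~\ref{Lem:Chords}, the growth exponent of $Q_n$ is $H(\nu^\pm(\theta))$. A leaf that crosses $\gamma$ has the $\alpha$ gap and its negative on different sides, and the converse holds unless the leaf shares an endpoint with $\gamma$. Therefore $C_n(\gamma)\le N_\theta(n)\le C_n(\gamma)+2n$, and the growth exponent of $C_n(\gamma)$ is $h(\theta)$.

Let $X_n\le Q_n$ be the number of descendants of $\gamma$ at time $n$ that cross $M$. Iterating Lemma~\ref{Lem:Recursion} gives
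\[
X_n\le C_{n+1}(\gamma)\le X_n+4n(Q_0+\dots+Q_{n-1})\;.
\]
So it remains to show that the growth exponent of $Q_n$ is at most that of $X_n$.

Call a chord \emph{active} if it is neither a leaf nor a point, and let $E_n$ be the number of active descendants at time $n$. An inactive chord is not cut, and its successor is inactive. We claim that
\begin{equation}
\label{Eq:Active}
Q_{n+1}\le Q_n+E_n\qquad\text{and}\qquad E_{n+1}\le E_n+X_n+2\;,
\end{equation}
which will complete the proof. The first inequality is clear.

For the second, consider a descendant $\ch xy$ that is cut into two active successors. At any time, all but at most two descendants have both endpoints on the orbit of $\theta$, so assume that this is the case for $\ch xy$. Then $2x$ and $2y$ are not in $J$, by Lemma~\ref{Lem:Position}~b). They are also different from $\theta$ and $\theta'$, since otherwise one successor would be a point or the minor. Hence $x$ and $y$ lie outside of the central strip. They are on different sides of $D$, so $\ch xy$ crosses $M$. This proves \eqref{Eq:Active}.
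\end{proof}

\section{Continuity of Entropy}
\label{Sec:Continuity}

By Corollary~\ref{Cor:Sequences} and Proposition~\ref{Prop:Identification}, we have
\begin{equation}
\label{Eq:Close}
|h(\theta)-h(\phi)|\le\eps_n
\end{equation}
whenever one of the sequences $\nu^\pm(\theta)$ agrees with one of the sequences $\nu^\pm(\phi)$ in the first $n$ entries.

\begin{proof}[Proof of Theorem~\ref{Thm:Modulus}]
Let $\theta<\phi\le\theta+4^{-n}$ be real numbers. Any two different numbers of the form $j/(2^k-1)$ with $k\le n$ have distance greater than $4^{-n}$, so at most one of them lies in $(\theta,\phi)$. If there is none, then by \eqref{Eq:Kneading} the sequences $\nu^+(\theta)$ and $\nu^-(\phi)$ agree in their first $n$ entries, and \eqref{Eq:Close} applies. If there is one, say $\psi$, then \eqref{Eq:Close} applies to $\theta$ and $\psi$, as well as to $\psi$ and $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
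Since $\eps_n\to0$, continuity of $h$ follows from Theorem~\ref{Thm:Modulus}. We turn to $\tilde h$.

Fix $n\ge2$. The periodic ray pairs of periods at most $n$ cut $\C$ into finitely many open \emph{regions}. We claim that for each region $U$, the function $h$ varies by at most $\eps_n$ among the angles of the rays in $\ovl U$.

Suppose that $0<\phi_1<\phi_2<1$ and that both rays $R(\phi_i)$ lie in $U$. Then each of our ray pairs has both or none of its angles in $(\phi_1,\phi_2)$. For $k\le n$, the numbers $j/(2^k-1)$ in $(0,1)$ are exactly the angles whose period exceeds $1$ and divides $k$. So an even number of them lie between $\phi_1$ and $\phi_2$. By \eqref{Eq:Kneading}, the kneading sequences of $\phi_1$ and $\phi_2$ thus begin with the same $n$ entries. The angle of any ray in $\ovl U$ is a one-sided limit of such angles $\phi_i$, so one of its kneading sequences also begins with these entries. The claim now follows from \eqref{Eq:Close}.

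Let $c_0\in\M$. It lies in the closure of exactly one region, or of exactly two regions that have a ray pair as their common boundary. By the claim, $h$ varies by at most $2\eps_n$ among the rays in these closures. Let $V$ be a neighborhood of $c_0$ that avoids the closures of all other regions. If $\theta$ is an angle of some $c\in V\cap\M$, then none of our ray pairs separates $c$ from $R(\theta)$, so both lie in the closure of a common region. By the choice of $V$, this closure contains $c_0$. Therefore, the entropies of all angles of all parameters in $V\cap\M$ differ by at most $2\eps_n$.

Since $n$ was arbitrary, all angles of $c_0$ have the same entropy, as promised after Definition~\ref{Def:Parameter}, and $\tilde h$ is continuous at $c_0$.
\end{proof}

\begin{remark}
A modulus of continuity for the whole circle must be logarithmic, as a well-known example shows. The angle $2^{-q}$ has kneading sequence $\nu=\0^q\1\1\1\dots$, and the first returns to the vertex $(\nu,\1\1\1\dots)$ of $\Gamma_\nu$ are one path of length $1$ and two paths of length $q+1$. It follows from Lemma~\ref{Lem:OneVertex} that $h(2^{-q})=\log\lambda$, where $\lambda^q(\lambda-1)=2$. Thus $h(2^{-q})\sim(\log q)/q$, while $h(0)=0$. So the best possible bound in Theorem~\ref{Thm:Modulus} has order between $(\log n)/n$ and $(\log n)/\sqrt n$; we have not determined it.
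\end{remark}

\end{document}
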